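\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Optimal Lifespan and Damping Threshold for a Hyperbolic System Modelling Elastic Membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Notz's equation for a closed membrane moved by surface tension and the pressure of an enclosed gas. For data $\eps$-close to the unit sphere, Shao obtained a lifespan of order $\eps^{-1/6}$. We prove that the optimal order is $\eps^{-1}$: every such solution lives that long, and some break down on this time scale. With a small damping coefficient $b$, the optimal size of data for global existence is of order $b$. Exact constants are found for a class of symmetric data. For instance, an undamped sphere set spinning with angular velocity $\eps$ has lifespan $(\pi/2+o(1))/\eps$.
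\end{abstract}

\maketitle

\section{Introduction}
\subsection{The Equation and the Main Results}
Let $i_0:S^2\to\R^3$ be the standard embedding, with metric $g_0$ and area measure $\mu_0$. For an embedding $u:S^2\to\R^3$, denote by $\mu(u)$, $N(u)$, $H(u)$ and $\mathrm{Vol}(u)$ the area measure, the outer normal, the mean curvature and the enclosed volume. A membrane with mass distribution $\mu_0$, driven by surface tension and an ideal gas, obeys
\begin{equation}\label{EQ}
\frac{\partial^2u}{\partial t^2}+b\frac{\partial u}{\partial t}
=\frac{d\mu(u)}{d\mu_0}\left(-H(u)+\frac{\kappa}{\mathrm{Vol}(u)}\right)N(u),\qquad
(u,\partial_tu)|_{t=0}=(u_0,u_1).\tag{EQ}
\end{equation}
The model is due to Notz \cite{Notz}, and the damping $b\geq0$ was added by Shao \cite{Shao}. We take $\kappa=8\pi/3$, so that every parametrization of a unit sphere is at equilibrium.

We import one result on \eqref{EQ}, from \cite{Notz} and \cite[Appendix A]{Shao}: \emph{for $b\geq0$, a smooth embedding $u_0$ and a smooth map $u_1$, there is a unique smooth solution on some interval $[0,T]$, $T>0$.} The \emph{lifespan} $T_*$ is the maximal time of existence as a smooth family of embeddings. Data are smooth unless stated otherwise.

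For $b=0$ and data $\eps$-close to $(i_0,0)$, Notz proved $T_*\gtrsim\log(1/\eps)$. Shao \cite[Theorem 1.2]{Shao} proved $T_*\gtrsim\eps^{-1/6}$, with closeness measured in $H^{24}$. To our knowledge this is the best earlier bound. For $b>0$ he proved exponential convergence to a sphere for data smaller in $H^{41}$ than an unspecified $\eps_0(b)$ \cite[Theorem 1.1]{Shao}.

Our first two theorems concern data satisfying, for an integer $s\geq3$,
\begin{equation}\label{data}
\|u_0-i_0\|_{H^{s+2}}+\|u_1\|_{H^{s+1}}\leq\eps.
\end{equation}

\begin{theorem}\label{Thm1}
Fix $s\geq3$, $B>0$ and $0<\lambda<4$. There are $c,C>0$ with the following property. Suppose $0<2\beta\leq b\leq B$ and $\beta(b-\beta)\leq\lambda$. If \eqref{data} holds with $\eps\leq c\beta$, then $T_*=\infty$, and there are $a\in\R^3$ and an $H^s$ diffeomorphism $\varphi$ of $S^2$ such that
$$
\|u(t)-(i_0\circ\varphi+a)\|_{H^s}\leq\frac{C\eps}{\beta}e^{-\beta t},\qquad
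|a|+\|i_0\circ\varphi-i_0\|_{H^s}\leq\frac{C\eps}{\beta}.
$$
In particular, for $0<b\leq3$ all data of size $\eps\leq c(s)b$ give global solutions, which converge at the rate $e^{-bt/2}$.
\end{theorem}

\begin{theorem}\label{Thm2}
Fix $s\geq3$ and let $b=0$. There are $c,C>0$ such that \eqref{data} with $\eps\leq c$ implies $T_*>c/\eps$. For $0\leq t\leq c/\eps$,
$$
\|\partial_tu(t)\|_{H^s}\leq C\eps,\qquad \|u(t)-i_0\|_{H^s}\leq C(1+t)\eps,
$$
and the surface $u(t,S^2)$ stays within distance $C\eps$ of a unit sphere.
\end{theorem}

To see what happens on the time scale $1/\eps$, we consider free particles confined to a massless unit sphere. Given a smooth tangent field $X:S^2\to\R^3$, let $\bar u(\tau,x)=\bar q(\tau)+\bar\nu(\tau,x)$ solve
\begin{equation}\label{limit}
|\bar\nu|=1,\quad \bar u''\times\bar\nu=0,\quad\int\bar u''\,d\mu_0=0,\qquad
(\bar q,\bar q',\bar\nu,\bar\nu')|_{\tau=0}=(0,0,i_0,X).
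\end{equation}
This is an ordinary differential equation (see Section \ref{S5}). Let $\tau_*=\tau_*(X)\in(0,\infty]$ be the maximal time for which the solution exists with $\bar\nu(\tau)$ a diffeomorphism of $S^2$. If $X$ is odd, that is $X(-x)=-X(x)$, then $\bar q=0$ and $\bar\nu(\tau,x)=\exp_x(\tau X(x))$. Define the slow time
$$
\tau(t)=\eps\int_0^te^{-bt'}dt'.
$$

\begin{theorem}\label{Thm3}
Fix $X$ and $0<\tau_1<\tau_*(X)$. There are $\eta_0,C>0$ such that if $0<\eps\leq\eta\leq\eta_0$, $0\leq b\leq\eta$ and
\begin{equation}\label{prepared}
\|u_0-i_0\|_{H^5}+\|u_1-\eps X\|_{H^4}\leq\eta\eps,
\end{equation}
then the solution exists as long as $\tau(t)\leq\tau_1$, and for these times
$$
\|u(t)-\bar u(\tau(t))\|_{H^3}+\eps^{-1}\big\|\partial_t\big[u(t)-\bar u(\tau(t))\big]\big\|_{H^3}\leq C\eta.
$$
\end{theorem}

Call a map $S^2\to\R^3$ \emph{symmetric} if it commutes with the rotations about the $x_3$-axis and with the reflection in $\{x_3=0\}$. Symmetric maps are odd.

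\begin{theorem}\label{Thm4}
Let $X$ be symmetric with $\tau_*<\infty$, and suppose that the Jacobian of $x\mapsto\exp_x(\tau_*X(x))$ vanishes on the equator. Fix $\varrho\geq0$ and let $b=\varrho\eps$. Consider symmetric data with $\|u_0-i_0\|_{H^5}+\|u_1-\eps X\|_{H^4}=o(\eps)$ as $\eps\to0$. If $\varrho\tau_*<1$, then
$$
\lim_{\eps\to0}\eps T_*=\begin{cases}\tau_*,&\varrho=0,\\ -\varrho^{-1}\log(1-\varrho\tau_*),&\varrho>0.\end{cases}
$$
If $\varrho\tau_*>1$, then $T_*=\infty$ for small $\eps$. The hypothesis holds for $X(x)=e_3\times x$, with $\tau_*=\pi/2$.
\end{theorem}

Thus Theorems \ref{Thm1} and \ref{Thm2} are optimal for every $s\geq3$. For $b=0$ and small $\eps$, the infimum of $T_*$ over the data \eqref{data} lies between $c/\eps$ and $C/\eps$. For small $b>0$, the supremum of those $\eps$ for which all data \eqref{data} give global solutions lies between $cb$ and $Cb$.

\begin{remark}
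The solutions $u=r(t)i_0$ satisfy $r''+br'=2/r-2r$, whose exponents at $r=1$ solve $z^2+bz+4=0$. So the rate $b/2$ is optimal for $b<4$. For $b\geq4$, Theorem \ref{Thm1} gives every rate below the linear one, $(b-\sqrt{b^2-16})/2$. The rate in \cite{Shao} is $b/3$ for $b<2$ and $(b-\sqrt{b^2-4})/3$ for $b\geq2$.
\end{remark}

\begin{remark}
The proofs of Theorems \ref{Thm1} and \ref{Thm2} bound $u$, $\partial_tu$, $\partial_t^2u$ and $N(u)$ in $H^s$ using only \eqref{data}. By smoothing and the Arzel\`a--Ascoli theorem, data in $H^{s+2}\times H^{s+1}$ therefore also have a solution obeying the same estimates. We do not discuss uniqueness in that class.
\end{remark}

\begin{remark}
We prove breakdown only for symmetric data, and we do not describe the singularity. Whether $\eps T_*\to\tau_*(X)$ for generic $X$, and whether membranes released from rest can break down at time $O(1/\eps)$, are left open.
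\end{remark}

\subsection{Idea of the Proof}
During a time $1/\eps$ the particles travel a distance of order one along the sphere. The solution is then not $\eps$-close to any fixed equilibrium. Only its \emph{shape} and its velocity remain small.

We take as main unknown the scalar force $f$, defined by $\partial_t^2u+b\partial_tu=fN$. It vanishes on all equilibria, and it solves a nondegenerate wave equation with a quadratic source. Since the total force is zero, the translation modes can be removed from the wave operator. We commute this equation with time derivatives only. Time derivatives of the coefficients are $O(\eps)$ even where space derivatives are not, so the energy grows at the rate $O(\eps)$. Elliptic estimates then recover the shape and the normal velocity. What is left of the velocity is described by the angular momentum of the particles, whose time derivative is quadratic when $b=0$. This gives the lower bounds.

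For the upper bound we need an argument that survives after all these estimates have degenerated. On the equator of a symmetric solution the area element satisfies an exact ordinary differential equation, in which the uncontrolled force enters through a concave quadratic polynomial. Maximizing that polynomial leaves an error controlled by the physical energy alone. So a compression that has gone far enough cannot be reversed.

\subsection{Outline of the Paper}
Section \ref{S2} derives the equation for $f$ and collects calculus inequalities. Section \ref{S3} contains the elliptic estimates and Section \ref{S4} the energy estimates. Theorems \ref{Thm1}--\ref{Thm3} are proved in Section \ref{S5} and Theorem \ref{Thm4} in Section \ref{S6}. The appendix proves a continuation criterion.

\subsection{Comparison with Earlier Work}
The long time results of \cite{Shao} come from a Nash--Moser iteration around the sphere. The role of the spectrum of the Jacobi operator, and of the terminal embedding in the damped problem, was identified there. Appendix B of that paper explains why the continuity argument of \cite{Notz} gives only $\log(1/\eps)$. Our proof is also a continuity argument, but for different unknowns. Yan \cite{Yan} states existence up to times of order $\eps^{-1/2}$ for a variant with a central potential. His data $(\eps F_0,\eps F_1)$ are small immersions, not perturbations of an equilibrium.

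Several ingredients have antecedents. An extra time derivative already appears in Notz's energy for the linearized system. Estimating time derivatives first and space derivatives by ellipticity is classical \cite{DH}, and curvature quantities serve as wave unknowns in free boundary problems \cite{SZ}. Theorem \ref{Thm3} is a limit of the type ``motion under a strong constraining force'' \cite{RU,Ebin}. Section \ref{S6} combines a focusing argument in the spirit of the Raychaudhuri equation with an isoperimetric inequality of Bonnesen type.

\section{Functional Settings}\label{S2}
\subsection{Notation}
Sobolev norms, the connection $D$ and the $L^2$ product $\langle\cdot,\cdot\rangle$ refer to $g_0$. The operators $\nabla,\operatorname{div},\Delta$ refer to the induced metric $g$, and tangent vectors are identified with their images under $du$. The shape operator is $h$, so that $H=\operatorname{tr}h$, and $h=I$ on a unit sphere. Write
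$$
v=\partial_tu,\quad J=\frac{d\mu}{d\mu_0},\quad V=\mathrm{Vol}(u),\quad p=\frac{\kappa}{V},\quad A=\int d\mu,\quad\ba=Jg^{-1}.
$$
Then $J\Delta\phi=\Delta_\ba\phi:=D_i(\ba^{ij}D_j\phi)$. The symbol $\Phi(du)$ stands for any smooth function of $x$ and of the injective linear map $du(x)$. Examples are $J$, $N$ and $\ba$. Recall that
\begin{equation}\label{geom}
\Delta u=-HN,\qquad\Delta N=\nabla H-|h|^2N,\qquad\int N\,d\mu=\int HN\,d\mu=0.
\end{equation}
Define
\begin{equation}\label{deff}
f=\cF(u):=J(p-H)=\kappa JV^{-1}+\ba^{ij}N\cdot D^2_{ij}u.
\end{equation}
By \eqref{EQ} and \eqref{geom},
\begin{equation}\label{newton}
v_t+bv=fN,\qquad\int fN\,d\mu_0=0.
\end{equation}
For $\xi=\sigma N+S$ with $S$ tangent, the first variation formulas read
$$
J'\xi=J\operatorname{div}\xi,\quad V'\xi=\int\sigma\,d\mu,\quad N'\xi=-\nabla\sigma+hS,\quad H'\xi=-\Delta\sigma-|h|^2\sigma+S\cdot\nabla H.
$$
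Therefore
\begin{equation}\label{lin}
\cF'(u)\xi=J\Big(\Delta\sigma+|h|^2\sigma-\frac{p^2}{\kappa}\int\sigma\,d\mu-S\cdot\nabla H\Big)+f\operatorname{div}\xi.
\end{equation}
Introduce the operator
\begin{equation}\label{L}
L\phi=-J\Big(\Delta\phi+2\phi-\frac{4}{\kappa}\int\phi\,d\mu\Big)+N\cdot\int\phi N\,d\mu_0.
\end{equation}
It is symmetric on $L^2(\mu_0)$ and its coefficients are of the form $\Phi(du)$. By \eqref{newton}, its last term vanishes for $\phi=f$. Now $f_t=\cF'(u)v$ and $f_{tt}=\cF'(u)(fN-bv)+\cF''(u)[v,v]$. Since $\operatorname{div}(fN)=Hf$, we obtain
\begin{equation}\label{wave}
\begin{gathered}
f_{tt}+bf_t+Lf=Q:=\cF''(u)[v,v]+Q_0,\\
Q_0=J(|h|^2-2)f+Hf^2-\frac{p^2-4}{\kappa}J\int f\,d\mu.
\end{gathered}
\end{equation}

\subsection{Function Theoretic Lemmas}
At a fixed time $t$, put
$$
\|\phi\|_m=\sum_{j=0}^m\|\partial_t^j\phi(t)\|_{H^{m-j}}.
$$

\begin{lemma}\label{product}
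Let $\Psi$ be smooth near a fixed compact set containing the values of $\phi$.

(1) If $m\geq2$ and $0\leq l\leq m$, then $\|\phi\psi\|_l\leq C\|\phi\|_m\|\psi\|_l$, and $\|\Psi(\phi)\|_m$ is bounded in terms of $\|\phi\|_m$.

(2) If $m\geq3$, then $\|\phi\psi\|_m\leq C(\|\phi\|_m\|\psi\|_{m-1}+\|\phi\|_{m-1}\|\psi\|_m)$, and $\|\Psi(\phi)\|_m\leq C(\|\phi\|_{m-1})(1+\|\phi\|_m)$.

The product estimates hold for each term of the Leibniz expansion. Part (1) remains true if all norms are truncated to a given number of time derivatives.
\end{lemma}
\begin{proof}
In two dimensions, $H^{m_1}\cdot H^{m_2}\subset H^{m_3}$ if $m_1,m_2\geq m_3\geq0$ and $m_1+m_2-m_3>1$. Apply this to $\partial_t^i\phi\,\partial_t^j\psi$ with exponents $m-i$, $l-j$, $l-i-j$. This gives the product estimate in (1). The bound for $\|\Psi(\phi)\|_2$ follows from $H^1\subset L^4$. The other assertions follow inductively, by taking one derivative and using (1) at order $m-1$.
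\end{proof}

\begin{lemma}\label{elliptic}
Let $s\geq3$, $\ba\geq M^{-1}g_0^{-1}$ and $\|\ba\|_{H^{s-1}}\leq M$. With $C=C(s,M)$,
\begin{align}
\|d\phi\|_{H^{l-1}}&\leq C\|\Delta_\ba\phi\|_{H^{l-2}}\qquad(2\leq l\leq s),\label{ell1}\\
\|d\phi\|_{H^s}&\leq C\big(\|\Delta_\ba\phi\|_{H^{s-1}}+\|\ba\|_{H^s}\|d\phi\|_{H^{s-1}}\big).\label{ell2}
\end{align}
\end{lemma}
\begin{proof}
We may assume that $\phi$ has mean zero. Then $\|\phi\|_{H^1}\leq C\|\Delta_\ba\phi\|_{L^2}$. For $l=2$, use the $H^2$ estimate for the operator $\ba^{ij}D^2_{ij}$, whose coefficients are H\"older continuous. For $l\geq3$, apply the case $l-1$ to $Z\phi$, where $Z$ runs over the three rotation fields. In both cases the error is a product of $d\phi$ with a derivative of $\ba$ of order at most one, measured in $H^{l-2}$. It is at most $C\|\ba\|_{H^{s-1}}\|\phi\|_{H^{l-1/2}}$, and is absorbed by interpolation. For \eqref{ell2}, apply \eqref{ell1} with $l=s$ to $Z\phi$, and use that $H^{s-1}$ is an algebra.
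\end{proof}

Fix $s\geq3$ and assume $0\leq b\leq B$. For a smooth solution define
$$
U=\|v\|_{H^s},\qquad F=\|f\|_s,\qquad K=\|d(N-u)\|_{H^{s-1}},\qquad Y=U+F+K.
$$
Notice that $F$ includes time derivatives, whereas $U$ and $K$ do not. We call the solution \emph{$M$-bounded} (at order $s$, at a given time) if
$$
\|du\|_{H^{s-1}}+\|N\|_{H^s}+U+F\leq M,\qquad J\geq M^{-1},\qquad M^{-1}\leq V\leq M.
$$
Then $g$ is comparable to $g_0$, and \eqref{ell1} gives
\begin{equation}\label{ellL}
\|\phi\|_{H^l}\leq C\big(\|L\phi\|_{H^{l-2}}+\|\phi\|_{L^2}\big),\qquad2\leq l\leq s.
\end{equation}
Until the end of Section \ref{S4}, constants may depend on $s$, $B$ and $M$, but not on $t$, $b$ or $\beta$.

\begin{lemma}\label{time}
An $M$-bounded solution satisfies $\|du\|_{s-1}+\|N\|_s+\|p\|_s\leq C$ and
\begin{gather*}
\|v\|_s+\|\partial_t\Phi(du)\|_{s-1}\leq C(U+F),\qquad\|v_t\|_s\leq C(F+bU),\\
\|h-I\|_{s-1}+\|p-2\|_{s-1}\leq CY.
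\end{gather*}
\end{lemma}
\begin{proof}
Let $\|\cdot\|_{m,j}$ be the norm truncated to at most $j$ time derivatives. Suppose $\|v\|_{s,j}\leq C(U+F)$, which is true for $j=0$. Then $\|du\|_{s-1,j}\leq C$. As $N_t=\Phi(du)dv$, we get $\|N\|_{s,j}\leq C$. By \eqref{newton}, $\|v_t\|_{s,j}\leq C(U+F)$, and so $\|v\|_{s,j+1}\leq C(U+F)$. This induction bounds $du$, $N$ and $v$. The bounds for $\partial_t\Phi(du)$, $v_t$ and $\|p\|_s$ follow from the chain rule, \eqref{newton} and $V_t=\int v\cdot N\,d\mu$. Finally, $h-I=\Phi(du)\,d(N-u)$ and $p-2=\operatorname{tr}(h-I)+f/J$.
\end{proof}

\section{Estimate I: Elliptic Operators, Shape and Velocity}\label{S3}
In this section the solution is $M$-bounded and $Y\leq\delta$, where $\delta=\delta(s,B,M)$ is sufficiently small. The parametrization need not be close to $i_0$.

\subsection{Spectral Properties}
\begin{proposition}\label{spectral}
(A) We have $\langle L\phi,\phi\rangle\geq c\|\phi\|_{H^1}^2$. Consequently $\|\phi\|_{H^l}\leq C\|L\phi\|_{H^{l-2}}$ for $2\leq l\leq s$. The matrix $G(N)=\int N\otimes N\,d\mu_0$ satisfies $G(N)\geq cI$.

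(B) Given $0<\lambda<4$, there is $\gamma>0$ such that $\langle L\phi,\phi\rangle-\lambda\|\phi\|_{L^2}^2\geq\gamma\|\phi\|_{H^1}^2$ whenever $\|u-i_0\|_{C^1}$ is sufficiently small.
\end{proposition}
\begin{proof}
(A) Since $|h-I|\leq CK$, the Gauss map is a local diffeomorphism of $S^2$, hence a diffeomorphism. The round metric $\tilde g=N^*g_0=g(h\cdot,h\cdot)$ differs from $g$ by $O(K)$. Its area measure $\tilde\mu$ is comparable to $\mu_0$, which gives $G(N)\geq cI$. Moreover
$$
\langle L\phi,\phi\rangle\geq\int\big(|d\phi|_{\tilde g}^2-2\phi^2\big)d\tilde\mu+\frac{3}{2\pi}\Big(\int\phi\,d\tilde\mu\Big)^2+\Big|\int\phi N\,d\mu_0\Big|^2-CK\|\phi\|_{H^1}^2.
$$
The first two terms form a quadratic form that is diagonal in the spherical harmonics of $\tilde g$. Its eigenvalue is $4$ in degree $0$ and $n(n+1)-2$ in degree $n\geq1$. Write $\phi=e\cdot N+\phi_1$, where $e\in\R^3$ and $\phi_1$ has no component of degree one. This form controls $\|\phi_1\|_{H^1}^2$. The third term then controls $|e|^2$, because $\int\phi N\,d\mu_0=G(N)e+O(\|\phi_1\|_{L^2})$. This proves coercivity, and \eqref{ellL} gives the $H^l$ estimate.

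(B) At $u=i_0$ the eigenvalues of $L$ are $4$, $4\pi/3$ and $n(n+1)-2$ for $n\geq2$. All of them are at least $4$, so the inequality holds there. The form $\langle L\cdot,\cdot\rangle$ on $H^1$ depends continuously on $du\in C^0$.
\end{proof}

\subsection{The Shape}
Define the center and the relative position by
$$
q=\frac1{4\pi}\int(u-N)\,d\mu_0,\qquad\nu=u-q.
$$

\begin{proposition}\label{shape}
We have $K+|p-2|+\|\nu-N\|_{H^s}\leq CF$.
\end{proposition}
\begin{proof}
Put $\chi=h-I$, so that $\|\chi\|_{H^{s-1}}\leq CK$. By \eqref{geom},
$$
\int f\,u\cdot N\,d\mu_0=3pV+\int u\cdot\Delta u\,d\mu=8\pi-2A.
$$
By \eqref{newton} we may subtract the mean of $u$ on the left. Hence $|A-4\pi|\leq CF$. The Gauss--Bonnet theorem and $\operatorname{tr}\chi=p-2-f/J$ give
$$
4\pi=\int\det(I+\chi)\,d\mu=A+(p-2)A-\int f\,d\mu_0+\int\det\chi\,d\mu.
$$
Thus $|p-2|\leq C(F+K^2)$, and then $\|H-2\|_{H^{s-1}}\leq C(F+K^2)$. Using \eqref{geom} again,
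$$
\Delta(N-u)=\nabla H-(H-2+|\chi|^2)N.
$$
So \eqref{ell1} yields $K\leq C(F+K^2)$, and the last term is absorbed. The estimate for $\nu-N$ follows from Poincar\'e's inequality.
\end{proof}

\subsection{The Velocity}
Let $\Omega=\nu\times v$ and $P=\int v\,d\mu_0$. Define
\begin{equation}\label{ZV}
\cZ(\nu,\Omega,P)=G(\nu)^{-1}\Big(P-\int\Omega\times\nu\,d\mu_0\Big),\qquad
\cV(\nu,\Omega,P)=\Omega\times\nu+(\cZ\cdot\nu)\nu.
\end{equation}
These expressions are linear in $(\Omega,P)$. They are Lipschitz on bounded subsets of $H^s\times H^s\times\R^3$ on which $G(\nu)\geq cI$.

\begin{proposition}\label{slow}
With error terms measured in $H^s$,
\begin{equation}\label{sloweq}
\begin{gathered}
v=\cV+O(F),\qquad q_t=\cZ+O(F),\qquad\nu_t=\cV-\cZ+O(F),\\
\Omega_t+b\Omega=\cV\times\cZ+O(YF),\qquad P_t+bP=0.
\end{gathered}
\end{equation}
In particular, $U\leq C(\|\Omega\|_{H^s}+|P|+F)$.
\end{proposition}
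\begin{proof}
Let $e=G(N)^{-1}\int(v\cdot N)N\,d\mu_0$, and write $v-e=\sigma N+S$ with $S$ tangent. Then $\int\sigma N\,d\mu_0=0$ and $|e|+\|\sigma\|_{H^s}+\|S\|_{H^s}\leq CU$. By translation invariance, $f_t=\cF'(u)(v-e)$. Compare \eqref{lin} with \eqref{L}. By Proposition \ref{shape}, the quantities $|h|^2-2$, $p^2-4$, $\nabla H$ and $f$ are $O(F)$ in $H^{s-2}$. Hence $\|f_t+L\sigma\|_{H^{s-2}}\leq CUF$. Proposition \ref{spectral}(A) gives $\|\sigma\|_{H^s}\leq CF$.

The tangential part of $v$ is $(N\times v)\times N$. Therefore
$$
v=(N\times v)\times N+(e\cdot N)N+\sigma N,\qquad G(N)e=P-\int(N\times v)\times N\,d\mu_0.
$$
Replacing $N$ by $\nu$ costs $O(F)$. So $e=\cZ+O(F)$ and $v=\cV+O(F)$. Next,
$$
\partial_t(u-N)=e+\sigma N+\nabla\sigma-(h-I)S.
$$
Averaging gives $q_t=e+O(F)$, and the equation for $\nu$ follows. Finally, \eqref{newton} gives $P_t+bP=0$ and
$$
\Omega_t+b\Omega=v\times q_t+f\,(\nu-N)\times N.\qedhere
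$$
\end{proof}

\section{Estimate II: the Full Nonlinear Problem}\label{S4}
\subsection{Energy Estimate}
Put $f_k=\partial_t^kf$. By \eqref{wave},
\begin{equation}\label{wavek}
f_{k+2}+bf_{k+1}+Lf_k=R_k:=\partial_t^kQ-[\partial_t^k,L]f.
\end{equation}
The next lemma requires no smallness.

\begin{lemma}\label{remainder}
An $M$-bounded solution satisfies $\|R_0\|_{H^{s-2}}\leq C(YF+U^2)$ and
$$
\|R_k\|_{H^{s-1-k}}\leq C\big(YF+U^2(b+U)\big),\qquad1\leq k\leq s-1.
$$
\end{lemma}
\begin{proof}
By \eqref{deff}, $\cF^{(l)}(u)[\xi_1,\dots,\xi_l]$ is a finite sum of products, each linear in every $\xi_i$. The factors are of three kinds:
\begin{itemize}
\item first order factors $\Phi(du)$ and $d\xi_i$;
\item powers of $V^{-1}$, and integrals of products of $\Phi(du)$, $\xi_i$ and $d\xi_i$;
\item \emph{at most one} second order factor, $D^2u$ or $D^2\xi_i$.
\end{itemize}
Estimate the second order factor in $\|\cdot\|_{s-2}$ and all others in $\|\cdot\|_{s-1}$. Lemma \ref{product}(1) gives
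$$
\|\cF^{(l)}(u)[\xi_1,\dots,\xi_l]\|_{s-2}\leq C\|\xi_1\|_s\cdots\|\xi_l\|_s.
$$
Since $\partial_t(\cF''[v,v])=2\cF''[v,v_t]+\cF'''[v,v,v]$, Lemma \ref{time} shows that
$$
\|\cF''[v,v]\|_{s-2}\leq C(U+F)^2,\qquad\|\partial_t(\cF''[v,v])\|_{s-2}\leq C(U+F)(F+bU)+C(U+F)^3.
$$
It also gives $\|Q_0\|_{s-1}\leq CYF$.

The principal part of $[\partial_t^k,L]f$ is a combination of divergences of the fields
$$
(\partial_t^{i-1}\ba_t)(\partial_t^{k-i}df),\qquad1\leq i\leq k.
$$
These are Leibniz terms of $\partial_t^{k-1}(\ba_t\,df)$. Their $H^{s-k}$ norms are at most $C\|\ba_t\|_{s-1}\|df\|_{s-1}\leq CYF$. In the other terms of the commutator a time derivative also falls on a coefficient $\Phi(du)$, and the same bound holds.
\end{proof}

For $0\leq2\beta\leq b$, define the wave energy $W\geq0$ by
$$
W^2=\sum_{k=1}^{s-1}\Big(\|f_{k+1}+\beta f_k\|_{L^2}^2+\langle Lf_k,f_k\rangle-\beta(b-\beta)\|f_k\|_{L^2}^2\Big).
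$$
It will be used under the assumption
\begin{equation}\label{coercive}
\langle L\phi,\phi\rangle-\beta(b-\beta)\|\phi\|_{L^2}^2\geq\gamma\|\phi\|_{H^1}^2\quad\text{for all }\phi,
\end{equation}
with $\gamma>0$. We omit $k=0$ from the sum because $R_0$ contains a term of size $U^2$, which would be too large for Theorem \ref{Thm3}.

\begin{proposition}\label{energy}
Suppose that on $[0,t]$ the solution is $M$-bounded, \eqref{coercive} holds and $Y\leq\delta$. Here $\delta$ is small, and $\delta$ and $C$ may also depend on $\gamma$. Then $W\leq CF$, $F\leq C(W+U^2)$, and
\begin{equation}\label{Wineq}
e^{\beta t}W(t)\leq W(0)+C\int_0^te^{\beta t'}\big(YW+U^2(b+Y)\big)\,dt'.
\end{equation}
\end{proposition}
\begin{proof}
Clearly $W\leq CF$. By \eqref{coercive}, $W$ controls $\|f_s\|_{L^2}$ and $\|f_k\|_{H^1}$ for $1\leq k\leq s-1$. For $k=s-2,\dots,0$ in turn, \eqref{wavek} and Proposition \ref{spectral}(A) give
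$$
\|f_k\|_{H^{s-k}}\leq C\big(\|f_{k+2}\|_{H^{s-k-2}}+\|f_{k+1}\|_{H^{s-k-2}}+\|R_k\|_{H^{s-k-2}}\big).
$$
Thus $F\leq C(W+YF+U^2)$, and the middle term is absorbed.

The function $\psi=e^{\beta t}f_k$ satisfies
$$
\psi_{tt}+(b-2\beta)\psi_t+\big(L-\beta(b-\beta)\big)\psi=e^{\beta t}R_k.
$$
Multiply by $\psi_t$ and integrate against $\mu_0$. The damping term has a favorable sign, and $|\langle(\partial_tL)\psi,\psi\rangle|\leq CY\|\psi\|_{H^1}^2$ by Lemma \ref{time}. Summing over $k$,
$$
\frac{d}{dt}\big(e^{2\beta t}W^2\big)\leq Ce^{2\beta t}W\Big(YW+\sum_{k=1}^{s-1}\|R_k\|_{L^2}\Big).
$$
Now use Lemma \ref{remainder} and $F\leq C(W+U^2)$.
\end{proof}

\subsection{Initial Data and Continuation}
\begin{lemma}\label{initial}
For small $\eps$, \eqref{data} implies $Y(0)\leq C\eps$. If $s=3$ and \eqref{prepared} holds with $\eps\leq\eta$ small, then $F(0)+K(0)\leq C(X)\eta\eps$.
\end{lemma}
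\begin{proof}
The bounds for $U$ and $K$ are immediate. The recursion $\partial_t^{j+2}u=\partial_t^j(\cF(u)N)-b\partial_t^{j+1}u$ determines $\partial_t^ju(0)\in H^{s+2-j}$. By the multiplication rule in the proof of Lemma \ref{product}, the map
$$
H^{s+2}\times H^{s+1}\ni(u_0,u_1)\longmapsto(f_j(0))_{0\leq j\leq s}\in\prod_jH^{s-j}
$$
is smooth near $(i_0,0)$, uniformly for $b\in[0,B]$. It vanishes at $(i_0,0)$. By \eqref{lin}, $\cF'(i_0)X=0$. So the linearized recursion with data $(0,X)$ produces only multiples of $X$, and the differential of our map annihilates $(0,X)$. Both claims follow from Taylor's formula.
\end{proof}

The following criterion is proved in Appendix \ref{App}.

\begin{proposition}\label{continuation}
Let $T<\infty$. Suppose a smooth solution on $[0,T)$ is $M$-bounded at some order $s\geq3$, uniformly in time, and satisfies $|h-I|\leq1/2$. Then $T_*>T$.
\end{proposition}

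\section{Proof of Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm3}}\label{S5}
\begin{proof}[Proof of Theorems \ref{Thm1} and \ref{Thm2}]
Let $0\leq2\beta\leq b\leq B$ and $\beta(b-\beta)\leq\lambda$. The case $b=\beta=0$ is included. We claim that for a small $c=c(s,B,\lambda)$,
\begin{equation}\label{claim}
\eps\leq c,\quad\eps\int_0^{t_1}e^{-\beta t}dt\leq c\quad\Longrightarrow\quad T_*>t_1\ \text{ and }\ Y(t)\leq C\eps e^{-\beta t}\text{ on }[0,t_1].
\end{equation}

Consider an initial subinterval of $[0,t_1]$ on which
\begin{equation}\label{boot1}
\|u-i_0\|_{H^s}\leq\delta_1,\qquad Y\leq\delta_1.
\end{equation}
If $\delta_1=\delta_1(s,B,\lambda)$ is small, the solution is $M$-bounded there with $M=M(s)$, and \eqref{coercive} holds by Proposition \ref{spectral}(B). Put $\mathcal Y=W+\|\Omega\|_{H^s}+|P|$. Propositions \ref{shape}, \ref{slow} and \ref{energy} give $\mathcal Y\leq CY$ and $Y\leq C(\mathcal Y+U^2)$. So $\mathcal Y$ and $Y$ are comparable. By \eqref{sloweq}, $\|\Omega_t+b\Omega\|_{H^s}\leq CY^2$. Using $\beta\leq b$, \eqref{Wineq} and Lemma \ref{initial}, we find
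$$
e^{\beta t}\mathcal Y(t)\leq C_1\eps+C_1\int_0^te^{-\beta t'}\big(e^{\beta t'}\mathcal Y(t')\big)^2dt'.
$$
If $4C_1^2c<1$, this implies $e^{\beta t}\mathcal Y\leq2C_1\eps$. Hence
\begin{equation}\label{disp}
Y(t)\leq C\eps e^{-\beta t},\qquad\|u(t)-i_0\|_{H^s}\leq\eps+C\eps\int_0^te^{-\beta t'}dt'.
\end{equation}
For small $c$ this strictly improves \eqref{boot1}. Continuity and Proposition \ref{continuation} prove \eqref{claim}.

For $b=\beta=0$, take $t_1=c/\eps$. Theorem \ref{Thm2} follows from \eqref{disp} and $\big||u-q|-1\big|\leq|\nu-N|\leq C\eps$.

For Theorem \ref{Thm1}, after decreasing $c$, the hypothesis of \eqref{claim} holds for all $t_1$. Since $\|v\|_{H^s}\leq C\eps e^{-\beta t}$, the solution converges in $H^s$ to some $u_\infty$, with $\|u(t)-u_\infty\|_{H^s}\leq C\eps\beta^{-1}e^{-\beta t}$. As $K\to0$, the map $u_\infty-N(u_\infty)$ is a constant $a$, and $|a|\leq C\|u_\infty-i_0\|_{C^1}\leq C\eps/\beta$. So $u_\infty-a$ takes values in $S^2$. Being $C^1$-close to $i_0$, it is a diffeomorphism.
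\end{proof}

Before proving Theorem \ref{Thm3}, we examine \eqref{limit}. Differentiating $|\bar\nu|^2=1$ twice shows that it can be written as
\begin{equation}\label{ODE}
\bar\nu''=-\bar q''+(\bar q''\cdot\bar\nu-|\bar\nu'|^2)\bar\nu,\qquad\bar q''=G(\bar\nu)^{-1}\int|\bar\nu'|^2\bar\nu\,d\mu_0.
\end{equation}
This is an ordinary differential equation in $C^0(S^2;\R^3)$. It preserves $|\bar\nu|=1$, because $|\bar\nu|^2-1$ solves a linear homogeneous equation. Once $\bar q$ is known, the first equation holds separately at each $x$, so $\bar\nu$ is smooth. If $X$ is odd, then $\bar\nu=\exp_x(\tau X)$ is odd and solves \eqref{ODE} with $\bar q=0$.

Set $\bar\Omega=\bar\nu\times\bar u'$ and $\bar P=\int\bar u'\,d\mu_0$. Since $\bar u'\cdot\bar\nu=\bar q'\cdot\bar\nu$, we have $\bar u'=\bar\Omega\times\bar\nu+(\bar q'\cdot\bar\nu)\bar\nu$. Integrating identifies $\bar q'$ with $\cZ$. Hence, with \eqref{ZV} evaluated at $(\bar\nu,\bar\Omega,\bar P)$,
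\begin{equation}\label{limit1}
\bar u'=\cV,\qquad\bar q'=\cZ,\qquad\bar\nu'=\cV-\cZ,\qquad\bar\Omega'=\cV\times\cZ,\qquad\bar P'=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Take $s=3$, $B=1$ and $\beta=b/2$. Put $m(t)=\eps e^{-\beta t}$. As long as $\tau(t)\leq\tau_1$,
\begin{equation}\label{mint}
\int_0^tm\,dt'=2\tau(t/2)\leq2\tau_1,\qquad\int_0^tbm\,dt'\leq2\eps.
\end{equation}
Let $\Lambda=1+\max_{[0,\tau_1]}\|\bar u'\|_{H^3}$. Consider an initial time interval on which $\tau\leq\tau_1$ and
\begin{equation}\label{boot2}
\|u-\bar u(\tau)\|_{H^3}\leq\delta_1,\qquad U\leq\Lambda m,\qquad K+F\leq m.
\end{equation}
These inequalities are strict at $t=0$ by Lemma \ref{initial}. The embeddings $\bar u(\tau)$, $0\leq\tau\leq\tau_1$, form a compact family. So we can fix $\delta_1$ and $M$, depending only on $X$ and $\tau_1$, such that \eqref{boot2} implies $M$-boundedness. For small $\eta_0$, $Y\leq(\Lambda+1)m$ is small and Section \ref{S3} applies. Also \eqref{coercive} follows from Proposition \ref{spectral}(A), as $b\leq\eta_0$.

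\textbf{Step 1: the waves stay small.} By \eqref{Wineq} and Lemma \ref{initial},
$$
e^{\beta t}W(t)\leq C\eta\eps+C\int_0^t\big(m\,e^{\beta t'}W+\eps m(b+\eps)\big)\,dt'.
$$
Gr\"onwall's inequality and \eqref{mint} give $W\leq C\eta m$. By Propositions \ref{shape} and \ref{energy},
\begin{equation}\label{Fsmall}
K+F\leq C(W+U^2)\leq C\eta m.
\end{equation}

\textbf{Step 2: comparison with the limit.} Define
$$
(\hat q,\hat\nu)(t)=(\bar q,\bar\nu)(\tau(t)),\qquad(\hat\Omega,\hat P)(t)=\eps e^{-bt}(\bar\Omega,\bar P)(\tau(t)).
$$
By \eqref{limit1} and linearity in $(\Omega,P)$, these functions solve the evolution equations in \eqref{sloweq} without error terms. Denote the corresponding values of \eqref{ZV} by $\hat\cZ$ and $\hat\cV$, and put
$$
\Theta=|q-\hat q|+\|\nu-\hat\nu\|_{H^3}+m^{-1}\big(\|\Omega-\hat\Omega\|_{H^3}+|P-\hat P|\big).
$$
Then $\Theta(0)\leq C\eta$. The quantities $\cV,\cZ,\hat\cV,\hat\cZ$ are $O(m)$, and $\|\cV-\hat\cV\|_{H^3}+|\cZ-\hat\cZ|\leq Cm\Theta$. Subtract the two systems, and use \eqref{Fsmall} and $\beta\leq b$. This gives
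$$
\Theta(t)\leq C\eta+C\int_0^tm(\Theta+\eta)\,dt'.
$$
By \eqref{mint}, $\Theta\leq C\eta$. Consequently
$$
\|u-\bar u(\tau)\|_{H^3}\leq C\eta,\qquad\|v-\eps e^{-bt}\bar u'(\tau)\|_{H^3}\leq C\eta m.
$$
Together with \eqref{Fsmall}, this strictly improves \eqref{boot2} for small $\eta_0$. Continuity and Proposition \ref{continuation} finish the proof.
\end{proof}

\section{Proof of Theorem \ref{Thm4}}\label{S6}
By uniqueness, symmetric data give a symmetric solution. With latitude $\theta$ and longitude $\omega$, it has the form
$$
u=\big(r\cos(\omega+\alpha),\,r\sin(\omega+\alpha),\,z\big).
$$
Here $r,\alpha,z$ depend on $(t,\theta)$; $r$ and $\alpha$ are even in $\theta$, and $z$ is odd. We have $r=0$ at the poles, and $r=|\partial_\omega u|>0$ elsewhere. The energy
$$
E=\frac12\int|v|^2d\mu_0+A-4\pi-\kappa\log\frac{3V}{4\pi}
$$
satisfies $E'=-b\int|v|^2d\mu_0\leq0$. The two lemmas below hold throughout the lifespan and use no bound on higher derivatives.

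\begin{lemma}\label{bonnesen}
Let $r_e=r(t,0)$ be the equatorial radius. Then $E\geq0$, and if $E$ is small, $|r_e-1|+|p-2|\leq C\sqrt E$.
\end{lemma}
\begin{proof}
Let $\rho=\max_\theta r$, and write $V=4\pi\ell^3/3$. We have
$$
A=4\pi\int_0^{\pi/2}r\sqrt{r_\theta^2+z_\theta^2}\,d\theta,\qquad V\leq2\pi\int_0^{\pi/2}r^2|z_\theta|\,d\theta.
$$
By the Cauchy--Schwarz inequality,
$$
\sqrt{r_\theta^2+z_\theta^2}\geq\frac r\rho|z_\theta|+\sqrt{1-r^2/\rho^2}\,|r_\theta|.
$$
On $[0,\pi/2]$ the function $r$ passes from $r_e$ to $\rho$ and then to $0$. Hence
$$
A\geq\frac{2V}{\rho}+\frac{4\pi}{3}\rho^2\Big(1+(1-r_e^2/\rho^2)^{3/2}\Big).
$$
Inserting this in the definition of $E$ gives
$$
E\geq\frac{4\pi}{3}\frac{(\rho-\ell)^2(\rho+2\ell)}{\rho}+4\pi(\ell^2-1-2\log\ell)+\frac{4\pi}{3}\rho^2(1-r_e^2/\rho^2)^{3/2}.
$$
All three terms are nonnegative, and $\ell^2-1-2\log\ell\geq(\ell-1)^2$. So $|\ell-1|+|\rho-\ell|\leq C\sqrt E$ and $\rho-r_e\leq CE^{2/3}$. Finally, $p=2/\ell^3$.
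\end{proof}

From now on all functions are evaluated on the equator. There $\partial_\theta u=\zeta e_3$ with $\zeta=z_\theta$, and $J=r\zeta$. For data near $i_0$ we have $\zeta>0$ initially, and this persists as long as $u$ is an immersion. Put $y=\zeta/r$.

\begin{lemma}\label{focusing}
On the equator,
\begin{equation}\label{ray}
(r^2y_t)_t+br^2y_t=(rp-2)\zeta f-f^2-r\zeta\alpha_t^2.
\end{equation}
In particular, if $E$ is small, $(r^2y_t)_t+br^2y_t\leq CEy^2$.
\end{lemma}
\begin{proof}
By symmetry, $N$ is the horizontal radial unit vector. The principal curvatures are $1/r$ along the equator and some $k$ in the direction $e_3$. Thus $\partial_\theta N=k\zeta e_3$, and \eqref{deff} gives $k=p-1/r-f/(r\zeta)$. The radial component of \eqref{newton}, and the $\theta$-derivative of its vertical component, read
$$
r_{tt}+br_t=f+r\alpha_t^2,\qquad\zeta_{tt}+b\zeta_t=fk\zeta=\Big(p-\frac1r\Big)\zeta f-\frac{f^2}{r}.
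$$
Since $r^2y_t=r\zeta_t-\zeta r_t$, identity \eqref{ray} follows. Whatever the value of $f$, its right side is at most $(rp-2)^2\zeta^2/4$. Now apply Lemma \ref{bonnesen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm4}]
Here $\tau(t)=(1-e^{-\varrho\eps t})/\varrho$, or $\tau(t)=\eps t$ if $\varrho=0$. Theorem \ref{Thm3} applies for every $\tau_1<\tau_*$, with $\eta\to0$ as $\eps\to0$. If $\varrho\tau_*>1$, take $\tau_1=1/\varrho$ to get $T_*=\infty$. Assume now that $\varrho\tau_*<1$. Then $\liminf\tau(T_*)\geq\tau_*$, and it remains to prove $\limsup\tau(T_*)\leq\tau_*$.

The sphere is a critical point of $A-\kappa\log V$, so $E(t)\leq E(0)\leq C\eps^2$. Fix $\tau_2>\tau_*$ with $\varrho\tau_2<1$. For $\tau\leq\tau_2$ the factor $e^{bt}=(1-\varrho\tau)^{-1}$ is bounded. Since $e^{bt}y_t=\eps y_\tau$, Lemmas \ref{bonnesen} and \ref{focusing} give
\begin{equation}\label{slowray}
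(r^2y_\tau)_\tau\leq C_2y^2,\qquad r^2\leq2,
\end{equation}
as long as the solution exists and $\tau\leq\tau_2$. The constant $C_2$ does not depend on $\eps$.

The Jacobian of $\bar\nu(\tau)=\exp_x(\tau X)$ on the equator is $\bar y=\partial_\theta\bar\nu_3$. It solves the Jacobi equation $\bar y''+|X|^2\bar y=0$ with $\bar y(0)=1$. By hypothesis $\tau_*$ is its first zero, so $j:=-\bar y'(\tau_*)>0$. Let $\delta>0$ be any number so small that
$$
\tau_*+7\delta\leq\tau_2,\qquad32C_2j^2\delta^3\leq j/4,\qquad\bar y(\tau_*-\delta)<2j\delta,\qquad\bar y'(\tau_*-\delta)<-3j/4.
$$
Use Theorem \ref{Thm3} and $H^3\subset C^1$ at the slow time $\tau_*-\delta$. There $r\to1$, $r_\tau\to0$, $y\to\bar y$ and $y_\tau\to\bar y'$ as $\eps\to0$. So for small $\eps$,
$$
0<y<2j\delta,\qquad r^2y_\tau<-3j/4\qquad\text{at }\tau=\tau_*-\delta.
$$

Suppose the solution exists up to and including $\tau=\tau_*+7\delta$. As long as $y_\tau<0$ we have $0<y<2j\delta$, and \eqref{slowray} gives
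$$
r^2y_\tau\leq-3j/4+8\delta\,C_2(2j\delta)^2\leq-j/2.
$$
By continuity, $y_\tau\leq-j/4$ on all of $[\tau_*-\delta,\tau_*+7\delta]$. Then $y(\tau_*+7\delta)<2j\delta-2j\delta=0$, which is impossible for a family of immersions. Thus $\tau(T_*)\leq\tau_*+7\delta$ for small $\eps$. Letting $\delta\to0$ gives $\tau(T_*)\to\tau_*$, which is the stated limit.

Finally, let $X=e_3\times x$. Then $\bar\nu_3=\sin\theta\cos(\tau\cos\theta)$, and the Jacobian of $\bar\nu$ is
$$
\frac{\partial\bar\nu_3}{\partial x_3}=\cos(\tau\cos\theta)+\tau\sin^2\theta\,\frac{\sin(\tau\cos\theta)}{\cos\theta}.
$$
It is positive everywhere for $\tau<\pi/2$, and it vanishes on the equator at $\tau=\pi/2$. A local diffeomorphism of $S^2$ is a diffeomorphism, so $\tau_*=\pi/2$.
\end{proof}

\appendix
\section{Continuation of Smooth Solutions}\label{App}
\begin{proof}[Proof of Proposition \ref{continuation}]
We show that boundedness at order $s$ on $[0,T)$ implies boundedness at order $s+1$. Constants may depend on the bound at order $s$. Put
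$$
\mathcal D=1+\|du\|_{H^s}+\|v\|_{H^{s+1}}+\Big(\int\big(f_{s+1}^2+\ba^{ij}D_if_sD_jf_s+f_s^2\big)d\mu_0\Big)^{1/2}.
$$

\textbf{Step 1: geometric quantities.} By Lemma \ref{time}, $\|du\|_s+\|v\|_{s+1}\leq C\mathcal D$. Lemma \ref{product}(2) then gives
$$
\|\Phi(du)\|_s+\|\partial_t\Phi(du)\|_s\leq C\mathcal D.
$$
In particular $H=p-f/J$ satisfies $\|H\|_{H^s}\leq C\mathcal D$. Apply \eqref{ell2} to $\Delta_\ba N=J(\nabla H-|h|^2N)$. We get $\|N\|_{H^{s+1}}\leq C\mathcal D$, and therefore $\|N\|_{s+1}\leq C\mathcal D$.

\textbf{Step 2: the force.} Recall the structure of $\cF''$ from Lemma \ref{remainder}. In $\|\cdot\|_{s-1}$, the single second order factor is $O(\mathcal D)$ and all other factors are bounded. So $\|Q\|_{s-1}\leq C\mathcal D$. For $1\leq k\leq s-1$, Lemma \ref{remainder} bounds $R_k$ in $H^{s-1-k}$. Apply \eqref{ellL} to \eqref{wavek} for $k=s-1,\dots,1$, and then \eqref{ell2} for $k=0$. This gives $\|f\|_{s+1}\leq C\mathcal D$. By \eqref{newton} and Lemma \ref{product}(2), $\|v_t\|_{s+1}\leq C\mathcal D$.

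\textbf{Step 3: the top order energy.} In $\partial_t(\cF''[v,v])$ the first order factors, now including $dv_t$, are bounded in $\|\cdot\|_{s-1}$. The second order factor $D^2u$, $D^2v$ or $D^2v_t$ is $O(\mathcal D)$ in that norm. The term $Q_0$ is built from $du$, $dN$, $f$ and $p$, which are bounded in $\|\cdot\|_{s-1}$ and are $O(\mathcal D)$ in $\|\cdot\|_s$. So $\|Q_0\|_s\leq C\mathcal D$ by Lemma \ref{product}(2). The same lemma bounds $[\partial_t^s,L]f$ in $L^2$; its principal part contributes at most
$$
C\big(\|\ba_t\|_s\|df\|_{s-1}+\|\ba_t\|_{s-1}\|df\|_s\big)\leq C\mathcal D.
$$
Thus $\|R_s\|_{L^2}\leq C\mathcal D$. Multiply \eqref{wavek} with $k=s$ by $f_{s+1}$, and use Step 2 for $v_t$. We obtain $\mathcal D(t)\leq\mathcal D(0)+C\int_0^t\mathcal D$. So $\mathcal D$ is bounded on $[0,T)$, and Steps 1 and 2 give boundedness at order $s+1$.

By induction, all derivatives of $u$ are bounded on $[0,T)\times S^2$, and $u$ extends smoothly to $t=T$. The limit is an immersion with $h\geq I/2$, hence an embedding by Hadamard's theorem. The local existence theorem continues the solution beyond $T$.
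\end{proof}

\end{document}
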